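\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the conjecture of Vasconcelos]{A short proof of the
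conjecture of Vasconcelos for Artinian almost complete intersection monomial
ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. 13A30, 13C15, 13H10.}

\begin{abstract}
Lin and Shen proved, as conjectured by Vasconcelos, that an Artinian almost
complete intersection monomial ideal has an almost Cohen--Macaulay Rees
algebra. We give a short proof that makes no use of defining equations. A
greatest common divisor argument shows that the pure powers in the ideal yield
a regular sequence on its extended Rees algebra, and one exact sequence then
gives the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and an integer $m\ge 2$, and put $R:=\KK[T_1,\dots,T_m]$.
A conjecture of Vasconcelos \cite[Conjecture 4.15]{HSV} predicted almost
Cohen--Macaulay Rees algebras for all monomial ideals of $R$ that have finite
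colength and $m+1$ generators. For $m=2$, this follows from the work of Rossi
and Swanson \cite[Proposition 1.9]{RS}; see also \cite{CD} and \cite{ST}.
Uniform ideals were treated by means of Sylvester forms in \cite{ST} and
\cite{BST}, and Lin and Shen \cite{LS} settled the general case. The purpose of
this note is to give a much shorter proof of their theorem.

Each of the ideals in question can be written as
\begin{equation}\label{eqn:I}
I=J+\ideal{f},\qquad J:=\ideal{y_1,\dots,y_m},\qquad y_i:=T_i^{a_i},
\end{equation}
where the $a_i$ are positive integers and $f\ne 1$ is a monomial. We assume
nothing more about these data. With the convention that the $n$-th power of an
ideal is $R$ for $n\le 0$, the \emph{Rees algebra} and the \emph{extended Rees
algebra} of $I$ are the subrings
\[
\calR:=\calR(I)=\bigoplus_{n\ge 0}I^nZ^n
\qquad\text{and}\qquad
\calE:=\bigoplus_{n\in\ZZ}I^nZ^n
\]
of $R[Z,Z^{-1}]$. The depth of $\calR$ is taken at its graded maximal ideal
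$\frakM:=\ideal{T_1,\dots,T_m,IZ}$, and $\calR$ is \emph{almost
Cohen--Macaulay} when $\depth(\calR)\ge\dim(\calR)-1$. Since $\calR$ is an
affine domain with fraction field $\KK(T_1,\dots,T_m,Z)$, it has dimension
$m+1$. So the inequality to be proved is $\depth(\calR)\ge m$.

The proof in \cite{LS}, to our knowledge the only one so far that covers all
cases, goes through the defining ideal of $\calR$. It finds a Gr\"obner basis
of this ideal, checks S-pairs along a chain of subideals, analyzes the
successive colon ideals of their initial ideals, and uses a separate induction
to bound the depth at the first member of the chain. The defining ideal is of
interest in its own right, and Ramirez \cite{Ra} has recently given an algorithm
for its minimal generators. For the depth, however, it can be avoided
altogether.

In Section 2, we show that $I^{n+1}:\ideal{y_i,y_j}=I^n$ for $i\ne j$, and
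deduce that $y_1Z,\dots,y_mZ$ is a regular sequence on $\calE$. In Section 3,
we compare $\calR$ with $\calE$. The quotient $\calE/\calR$ is a free
$R$-module, so it also has a regular sequence of length $m$, and the theorem
follows. The only result quoted in the proof is the description of depth by the
vanishing of $\Ext$. Section 4, which is not needed for the theorem, records two
further consequences of the argument.

The closest precursor of our approach is \cite[Proposition 1.9]{RS}. It concerns
the Ratliff--Rush closedness of the powers of $I$, which amounts to the
equalities $I^{n+1}:I=I^n$. These give positive depth for the associated graded
ring, and that is enough when $m=2$. What makes every $m$ accessible is that one
can divide by any two of the pure powers in place of $I$. The passage from pairs
to the whole sequence is a known feature of monomials in affine monoid algebras,
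noted for instance by Bruns \cite{Br}. Comparing the depths of blowup algebras
through exact sequences is also standard; cf.~\cite{HM}. We include proofs of
both steps in the form that we need.

\section{A regular sequence on the extended Rees algebra}

We begin with the complete intersection $J$. A monomial
$T_1^{c_1}\cdots T_m^{c_m}$ lies in $J^n$ exactly when
$\sum_{s}\lfloor c_s/a_s\rfloor\ge n$, and multiplication by $y_i$ raises this
sum by one. Hence
\begin{equation}\label{eqn:J}
J^{n+1}:y_i=J^n\qquad\text{for all $n\in\ZZ$ and $1\le i\le m$.}
\end{equation}
For $I$, the same holds if we use two of the pure powers together.

\begin{Lemma}\label{lem:pair}
Let $i\ne j$ and $n\in\ZZ$. If $u\in R$ is a monomial such that $y_iu$ and
$y_ju$ both lie in $I^{n+1}$, then $u\in I^n$.
\end{Lemma}

\begin{proof}
We may assume that $n\ge 1$. A monomial in
$I^{n+1}=\sum_{k=0}^{n+1}f^kJ^{n+1-k}$ belongs to one of the summands, so
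\[
y_iu\in f^kJ^{n+1-k}\qquad\text{and}\qquad y_ju\in f^{\ell}J^{n+1-\ell}
\]
for some $k$ and $\ell$. By symmetry, assume that $k\le\ell$. Then $f^k$ divides
$\gcd(y_iu,y_ju)=u$, say $u=f^kv$. Canceling $f^k$ gives $y_iv\in J^{n+1-k}$,
and so $v\in J^{n-k}$ by \eqref{eqn:J}. Therefore
$u\in f^kJ^{n-k}\subseteq I^n$.
\end{proof}

Write $x_i:=y_iZ$. By a \emph{monomial of $\calE$} we mean an element $uZ^n$,
where $n\in\ZZ$ and $u$ is a monomial in $I^n$. These elements form a
$\KK$-basis of $\calE$.

\begin{Proposition}\label{prop:regular}
The elements $x_1,\dots,x_m$ form a regular sequence on $\calE$.
\end{Proposition}

\begin{proof}
The ideal $\ideal{x_1,\dots,x_m}\calE$ is proper, since it lies in
$JR[Z,Z^{-1}]$. The ideal $\ideal{x_1,\dots,x_{i-1}}\calE$ is spanned by the
monomials that lie in $x_j\calE$ for some $j<i$, and multiplication by $x_i$
sends distinct monomials to distinct monomials. Thus it suffices to show, for a
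monomial $w=uZ^n$ of $\calE$ and for $j<i$, that $x_iw\in x_j\calE$ implies
$w\in x_j\calE$.

The assumption says that $y_iu=y_ju'$ for some monomial $u'\in I^n$. As $y_i$
and $y_j$ are coprime, there is a monomial $v$ with $u=y_jv$ and $u'=y_iv$. Both
$u$ and $u'$ lie in $I^n$, so $v\in I^{n-1}$ by Lemma \ref{lem:pair}. Hence
$w=x_j\cdot vZ^{n-1}\in x_j\calE$.
\end{proof}

\section{Almost Cohen--Macaulayness of the Rees algebra}

In this section, all $\Ext$ modules are taken over $\calR$, and $\KK$ stands for
$\calR/\frakM$. By a theorem of Rees \cite[Theorem 1.2.5]{BH},
\begin{equation}\label{eqn:depth}
\depth(\calR)=\min\{p\mid \Ext^p(\KK,\calR)\ne 0\}.
\end{equation}
The $\calR$-module $\calE$ is not finitely generated. We therefore recall why
the following standard fact (cf.~\cite[Lemma 1.2.4]{BH}) needs no finiteness
assumption.

\begin{Lemma}\label{lem:ext}
Let $M$ be any $\calR$-module. If $z_1,\dots,z_r\in\frakM$ form a regular
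sequence on $M$, then $\Ext^p(\KK,M)=0$ for all $p<r$.
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $r\ge1$ and $p<r$,
consider the exact sequence
\[
\Ext^{p-1}(\KK,M/z_1M)\longrightarrow\Ext^p(\KK,M)
\xrightarrow{\ z_1\ }\Ext^p(\KK,M).
\]
The first module is zero by induction, and the last map is zero because $z_1$
annihilates $\KK$. So the middle module is zero.
\end{proof}

We can now prove the theorem of Lin and Shen.

\begin{Theorem}\label{thm:ACM}
For every ideal $I$ as in \eqref{eqn:I}, we have $\depth(\calR(I))\ge m$. That
is, $\calR(I)$ is almost Cohen--Macaulay.
\end{Theorem}

\begin{proof}
Consider the exact sequence of $\calR$-modules
\[
0\longrightarrow\calR\longrightarrow\calE\longrightarrow\calE/\calR
\longrightarrow 0.
\]
The elements $x_1,\dots,x_m\in\frakM$ form a regular sequence on $\calE$ by
Proposition \ref{prop:regular}. The elements $T_1,\dots,T_m\in\frakM$ form a
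regular sequence on $\calE/\calR$, because
$\calE/\calR\cong\bigoplus_{n<0}RZ^n$ is free as an $R$-module. By Lemma
\ref{lem:ext}, the outer terms of the exact sequence
\[
\Ext^{p-1}(\KK,\calE/\calR)\longrightarrow\Ext^p(\KK,\calR)
\longrightarrow\Ext^p(\KK,\calE)
\]
vanish for $p<m$. Hence so does the middle term, and \eqref{eqn:depth} gives
$\depth(\calR)\ge m$.
\end{proof}

\section{Further applications}

Proposition \ref{prop:regular} also bounds the depth of the associated graded
ring $\Gr_I(R)=\bigoplus_{n\ge0}I^n/I^{n+1}$ at its graded maximal ideal. In
\cite{LS}, this bound is derived from the theorem by a result of Huckaba.

\begin{Corollary}
For every ideal $I$ as in \eqref{eqn:I}, we have $\depth(\Gr_I(R))\ge m-1$.
\end{Corollary}

\begin{proof}
Since $I\ne R$, the monomials of $\calE$ other than $1$ span a maximal ideal
$\frakN$. It contains $x_1,\dots,x_m$, so $\depth(\calE_{\frakN})\ge m$. Factoring
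out the nonzerodivisor $Z^{-1}\in\frakN$ lowers the depth by one, and
$\calE/Z^{-1}\calE\cong\Gr_I(R)$.
\end{proof}

Next, the argument applies to ideals with many more than $m+1$ generators.

\begin{Corollary}
Let $J\subsetneq R$ be any monomial ideal that contains $y_1,\dots,y_m$ and
satisfies \eqref{eqn:J}. Then $\calR(J+\ideal{f})$ is almost Cohen--Macaulay for
every monomial $f\ne1$. In particular, with $\frakm:=\ideal{T_1,\dots,T_m}$, the
algebra $\calR(\frakm^d+\ideal{f})$ is almost Cohen--Macaulay for every $d\ge1$.
\end{Corollary}

\begin{proof}
The hypotheses list all the properties of $J$ that were used in Lemma
\ref{lem:pair}, Proposition \ref{prop:regular} and Theorem \ref{thm:ACM}. They
hold for $J=\frakm^d$ and $y_i=T_i^d$.
\end{proof}

On the other hand, one cannot adjoin two monomials to $J$ in place of one, as a
familiar example shows.

\begin{Example}
Let $m=2$ and $I=\ideal{T_1^4,T_2^4,T_1^3T_2,T_1T_2^3}$, so that $I^2=\frakm^8$.
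The monomial $u=T_1^2T_2^2$ is not in $I$, although $Iu\subseteq I^2$. Thus Lemma
\ref{lem:pair} fails for this ideal, and so does the theorem. Indeed, we also have
$\frakm u\subseteq I$, so $w:=uZ$ satisfies $w\notin\calR$ and
$\frakM w\subseteq\calR$. If $z_1,z_2\in\frakM$ were a regular sequence on $\calR$,
then $z_2(z_1w)=z_1(z_2w)$ would give $z_1w\in z_1\calR$, and hence $w\in\calR$.
Therefore $\depth(\calR)=1<m$.
\end{Example}

\end{document}
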